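\documentclass[reqno,10pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\let\epsilon\varepsilon
\newcommand{\A}{\mathbf{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\Oi}{O(\epsilon^{\infty})}

\title{Surface superconductivity to all orders, down to $H_{C_2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Between the second and third critical fields, the first two terms of the
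Ginzburg-Landau energy are known to come from a one-dimensional model. We
expand the energy to all orders in $\kappa^{-1}$ and determine the winding
number of the order parameter. The expansion holds down to a threshold
$H=\kappa+O(\kappa^{-2})$, which we compute and which oscillates with the
magnetic flux. Below the threshold the bulk is superconducting. Above it there
are at most two minimizers up to gauge, and in a disc they are radially
symmetric. We also prove a conjecture of Correggi and Rougerie on the sign of
the curvature term.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
As the magnetic field applied to a Type II superconductor increases,
superconductivity leaves the bulk of the sample at the second critical field
$H_{C_2}$, and it leaves the boundary at the third critical field $H_{C_3}$. In
between, the order parameter is described by a one-dimensional model. This paper
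is about the accuracy of that description and the field at which it breaks down.

Let $\Omega\subset\R^2$ be smooth, bounded and simply connected. We denote by
$E(\kappa,H)$ the minimum over $W^{1,2}(\Omega;\mathbb C)\times W^{1,2}(\Omega;\R^2)$
of the Ginzburg-Landau functional
\begin{equation}\label{eq:GL}
\mathcal E[\psi,\A]=\int_\Omega |(\nabla-i\kappa H\A)\psi|^2-\kappa^2|\psi|^2
+\frac{\kappa^2}{2}|\psi|^4+(\kappa H)^2(\curl\A-1)^2\,d\mathbf x ,
\end{equation}
and we put
\[
\lambda=\kappa/H,\qquad \epsilon=(\kappa H)^{-1/2}.
\]
For large $\kappa$, the fields $H_{C_2}$ and $H_{C_3}$ correspond to leading
order to $\lambda=1$ and $\lambda=\Theta_0$. Here $\Theta_0\in\left]1/2,1\right[$
is the infimum over $z$ of the lowest Neumann eigenvalue of $-d^2/dt^2+(t-z)^2$
on $\R^+$.

The one-dimensional model is the functional
\[
\mathcal F_{z,\lambda}(\phi)=\int_0^{+\infty}|\phi'|^2+(t-z)^2|\phi|^2
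-\lambda|\phi|^2+\frac\lambda2|\phi|^4\,dt
\]
on $\mathcal B^1=\{\phi\in W^{1,2}(\R^+):t\phi\in L^2(\R^+)\}$. It has a unique
non-negative minimizer $f_z=f_{z,\lambda}$. Define
\[
e_0(z)=\mathcal F_{z,\lambda}(f_z),\qquad
e_1(z)=\int_0^{+\infty}t\Bigl(f_z'^2+z(t-z)f_z^2-\lambda f_z^2
+\frac\lambda2f_z^4\Bigr)dt .
\]
For $\Theta_0<\lambda\leq1$, let $\zeta$ be a minimum of $e_0$, let $f=f_\zeta$,
and let $\lambda_1(\nu)$ be the lowest Neumann eigenvalue of
\[
\mathfrak k_\lambda(\nu)=-\frac{d^2}{dt^2}+(t-\nu)^2+\lambda f(t)^2 .
\]

Pan~\cite{Pan} showed that the energy is to leading order proportional to
$|\partial\Omega|$. By the work of Almog and Helffer~\cite{AH} (see
also~\cite[Chapter~14]{FHbook}), the constant is $\epsilon^{-1}e_0(\zeta)$ as soon as
\begin{equation}\label{eq:spec}
\inf_{\nu\in\R}\lambda_1(\nu)\geq\lambda .
\end{equation}
Fournais, Helffer and Persson~\cite{FHP} proved~\eqref{eq:spec} for
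$\lambda\leq0.8$, showed that it fails for $\lambda>1$, and expected it to hold
up to $\lambda=1$. Correggi and Rougerie then treated all $\lambda<1$ by a
different method.

\begin{theorem}[\cite{CR1,CR2,CR3}]\label{thm:CR}
For fixed $\lambda\in\left]\Theta_0,1\right[$,
\[
E(\kappa,H)=\epsilon^{-1}|\partial\Omega|\,e_0(\zeta)-2\pi e_1(\zeta)+o(1),
\qquad\text{as }\kappa\to\infty .
\]
\end{theorem}

More precisely, in~\cite{CR2} the energy is found up to
$O(\epsilon|\log\epsilon|^C)$, the value of $|\psi|$ on $\partial\Omega$ up to
$O(\epsilon^{1/4}|\log\epsilon|^C)$, and the winding number of $\psi$ along
$\partial\Omega$ up to $O(\epsilon^{-3/4}|\log\epsilon|^C)$. In~\cite{CR3} it is
conjectured that $e_1(\zeta)>0$, and this is proved for $\lambda$ near
$\Theta_0$; see also~\cite{CDR}.

Less is known near $H_{C_2}$. The decay of $\psi$ away from the boundary is
available for $H-\kappa\gg\kappa^{-1}\log\kappa$, see~\cite{Al} and the
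discussion in~\cite{FK}. Fournais and Kachmar~\cite{FK} found the leading order
of the energy for $H=\kappa+o(\kappa)$. The bulk contributes to it when
$\kappa-H$ is at least of order $\sqrt\kappa$.

\subsection{Main results}
Our first result concerns the one-dimensional model.

\begin{theorem}\label{thm:1D}
Let $\Theta_0<\lambda\leq1$.
\begin{enumerate}
\item We have $\lambda_1(\nu)>\lambda$ for all $\nu\neq\zeta$. The minimum $\zeta$
is unique, and $\beta:=e_0''(\zeta)>0$.
\item We have $e_1(\zeta)>0$.
\end{enumerate}
\end{theorem}

The first item gives~\eqref{eq:spec} on its optimal range. It is a short
consequence of the positivity of the cost function of~\cite{CR1}, and the
uniqueness of $\zeta$ is already stated in~\cite{CR3}. The second item is the
conjecture of~\cite{CR3}.

Since $\beta>0$, the quantities $\zeta$, $f$ and $\beta$ are smooth in $\lambda$
and continue smoothly to $\lambda$ slightly larger than $1$. Put
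\begin{equation}\label{eq:Phi}
\zeta_1=\frac{e_1'(\zeta)}{\beta},\qquad
\Phi=\frac{|\Omega|}{2\pi\epsilon^2}-\frac{\zeta|\partial\Omega|}{2\pi\epsilon}-\zeta_1 .
\end{equation}
In Section~\ref{sec:states} we construct two asymptotic series
\begin{equation}\label{eq:series}
\sE(\xi)\sim\sum_{j\geq0}\epsilon^{j-1}P_j(\xi),\qquad
\sB(\xi)\sim1+\sum_{j\geq3}\epsilon^jb_j(\xi).
\end{equation}
They are the energy and the bulk magnetic field of a surface state with winding
number $\Phi+\xi$. The $P_j$ and $b_j$ are polynomials whose coefficients depend
on $\Omega$ and smoothly on $\lambda$. The first ones are
\begin{equation}\label{eq:coeff}
\begin{gathered}
P_0=|\partial\Omega|\,e_0(\zeta),\qquad P_1=-2\pi e_1(\zeta),\qquad
b_3=\frac{\pi\beta}{|\partial\Omega|}\,\xi,\\
P_2=d_1\int_{\partial\Omega}k^2\,d\sigma-d_2|\partial\Omega|
+\frac{2\pi^2\beta}{|\partial\Omega|}\,\xi^2 ,
\end{gathered}
\end{equation}
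where $k$ is the curvature of $\partial\Omega$, and $d_1$, $d_2$ depend only on
$\lambda$.

We fix $\lambda_0\in\left]\Theta_0,1\right[$ and consider the fields
\begin{equation}\label{eq:range}
\kappa-\kappa^{-1}\leq H\leq\kappa/\lambda_0,\qquad\text{that is,}\qquad
\lambda_0\leq\lambda\leq1+\epsilon^2 .
\end{equation}
All estimates are uniform in this range, and $\Oi$ means $O(\epsilon^N)$ for
every $N$. The functions $\sE$ and $\sB$ are only defined up to $\Oi$, which does
not affect the statements.

\begin{theorem}\label{thm:main}
There exist $c,C,\kappa_0>0$ such that the following holds if
$\kappa\geq\kappa_0$, $H$ satisfies~\eqref{eq:range}, and $(\psi,\A)$
minimizes~\eqref{eq:GL}.
\begin{enumerate}
\item The function $\psi$ has no zeros on $\partial\Omega$, and its winding
number $n$ along $\partial\Omega$ satisfies $|n-\Phi|\leq\frac12+C\epsilon$.
\item With $\delta=\max\{\lambda-\sB(n-\Phi),0\}$,
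\[
c\,\epsilon^{-2}\delta^2-\Oi\leq\sE(n-\Phi)-E(\kappa,H)\leq C\epsilon^{-2}\delta^2+\Oi .
\]
\item With the same $\delta$,
\[
c\,\delta-\Oi\leq\int_{\{\dist(\mathbf x,\partial\Omega)>2\epsilon|\log\epsilon|\}}
|\psi|^2\,d\mathbf x\leq C\delta+\Oi .
\]
\item If $H\geq\kappa$, then
$\bigl||\psi(\mathbf x)|^2-f(\dist(\mathbf x,\partial\Omega)/\epsilon)^2\bigr|\leq C\epsilon$
for all $\mathbf x\in\Omega$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:energy}
In the range~\eqref{eq:range},
\[
E(\kappa,H)=\epsilon^{-1}P_0+P_1+\epsilon P_2\bigl(\dist(\Phi,\mathbb Z)\bigr)+O(\epsilon^2).
\]
There is $C_0>0$ such that, if moreover $H\geq\kappa+C_0\kappa^{-2}$, then
\[
E(\kappa,H)=\min_{n\in\mathbb Z,\ |n-\Phi|\leq1}\sE(n-\Phi)+\Oi .
\]
\end{corollary}

\begin{remark}
By items (2) and (3), the surface state gives the energy to all orders, and the
bulk is normal to all orders, exactly when $\lambda\leq\sB(n-\Phi)+\Oi$. In this
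sense the second critical field is given by $\lambda=\sB(n-\Phi)$, that is,
\[
H_{C_2}=\kappa-\frac{\pi\beta\,(n-\Phi)}{|\partial\Omega|\,\kappa^2}+O(\kappa^{-3}),
\]
with $\beta$ taken at $\lambda=1$. The correction changes sign with $n-\Phi$.
Thus, along the line $H=\kappa$, bulk superconductivity appears and disappears
infinitely often as $\kappa\to\infty$.
\end{remark}

Above the threshold the minimizer is determined by its winding number.

\begin{theorem}\label{thm:unique}
Let $p>0$, let $\kappa$ be large enough depending on $p$, and
assume~\eqref{eq:range}. Let $(\psi,\A)$ be a minimizer with winding number $n$,
and suppose that $\lambda\leq\sB(n-\Phi)-\epsilon^p$. Then every minimizer with
winding number $n$ is gauge equivalent to $(\psi,\A)$. If $\Omega$ is a disc,
then $\psi=\phi(r)e^{in\theta}$ in polar coordinates and a suitable gauge.
\end{theorem}

The assumption holds with $p=3$ when $H\geq\kappa+C_0\kappa^{-2}$ and $C_0$ is
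large. For such fields there are at most two minimizers up to gauge, and only one
unless $\Phi$ is within $C\epsilon$ of a half-integer.

\begin{remark}
The results are not uniform as $\lambda_0\to\Theta_0$, where superconductivity
concentrates at the points of maximal curvature (see~\cite{FHbook}). We do not
identify the constants of the bulk terms in Theorem~\ref{thm:main}.
\end{remark}

The idea of dividing $\psi$ by the surface profile, and of controlling the
current by a cost function, is that of~\cite{CR1,CR2}. We use it only at distance
$O(\epsilon)$ from the boundary. Further inside we subtract the surface state and
use the Bogomolny identity, which is exact on the lowest Landau level. This is
what allows us to reach $H_{C_2}$.

Section~\ref{sec:1D} contains the proof of Theorem~\ref{thm:1D}. The surface
states are constructed in Section~\ref{sec:states}, and in
Section~\ref{sec:lower} we bound the energy from below near such a state. The
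remaining results are proved in Section~\ref{sec:min}.

\section{The one-dimensional problem}\label{sec:1D}

\subsection{Reminder on the profile}
We use the following facts from~\cite[Section~3]{FHP}. For
$\Theta_0<\lambda\leq1$ the function $e_0$ has a minimum $\zeta$. The profile $f$
is positive with Gaussian decay, $e_0(\zeta)=-\frac\lambda2\|f\|_4^4$, and with
$x=t-\zeta$ and $F=f(0)^2$,
\begin{equation}\label{eq:f}
-f''+x^2f+\lambda f^3=\lambda f,\quad f'(0)=0,\quad
\int_0^{+\infty}xf^2\,dt=0,\quad \lambda F=2(\lambda-\zeta^2).
\end{equation}
In particular $0<\zeta<\sqrt\lambda$. The Neumann operator
$L_-=\mathfrak k_\lambda(\zeta)-\lambda$ is non-negative with kernel spanned by
$f$, so $L_+=L_-+2\lambda f^2$ is invertible. By the implicit function theorem,
$f_{z,\lambda}$ depends smoothly on $(z,\lambda)$ for $z$ near $\zeta$, and
\begin{equation}\label{eq:beta}
e_0''(\zeta)=2\|f\|_2^2-8\langle xf,L_+^{-1}xf\rangle .
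\end{equation}

\subsection{The cost function}
Define
\[
V=1-\lambda+\lambda f^2,\quad g=f'+xf,\quad r=-\frac gf,\quad
\Sigma(t)=2\int_t^{+\infty}xf^2\,dt',\quad K=f^2-\Sigma .
\]
The function $K$ is the cost function of~\cite{CR1}. We give a short proof of its
positivity, since we need the intermediate steps.

\begin{lemma}\label{lem:K}
We have
\begin{equation}\label{eq:ids}
g'=xg+Vf,\quad (fg)'=g^2+Vf^2,\quad K'=2fg,\quad r'=-\frac K{f^2}-\frac\lambda2f^2 .
\end{equation}
Moreover $\Sigma\geq0$, $\Sigma(0)=0$, $g<0$, and $K$ decreases strictly from $F$
to $0$. For $x>0$ we have $f'<0$ and $r\leq V/x$.
\end{lemma}

\begin{proof}
The first three identities follow from~\eqref{eq:f}. For the last one, use
$\Sigma=f'^2-x^2f^2+\lambda f^2-\frac\lambda2f^4$; both sides of this equality
vanish at infinity and have the same derivative. By~\eqref{eq:f}, $\Sigma(0)=0$.
The function $\Sigma$ increases for $x<0$ and decreases to $0$ for $x>0$, so it is
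non-negative. Solving the equation for $g$, we get
\begin{equation}\label{eq:g}
g(t)=-\int_t^{+\infty}e^{[(t-\zeta)^2-(t'-\zeta)^2]/2}\,V(t')f(t')\,dt' .
\end{equation}
Since $V>0$, we find $g<0$, hence $K'<0$, and $f'<0$ for $x>0$. Thus $Vf$
decreases for $x>0$, and~\eqref{eq:g} gives $|g|\leq Vf/x$ there.
\end{proof}

\begin{proof}[Proof of the first item in Theorem~\ref{thm:1D}]
Let $\phi=fu$ be real, smooth and of bounded support, and let $p=\nu-\zeta$. Since
$L_-f=0$, $\Sigma'=-2xf^2$ and $\Sigma(0)=0$, the quadratic form $q_\nu$ of
$\mathfrak k_\lambda(\nu)-\lambda$ satisfies
\[
q_\nu(\phi)=\int_0^{+\infty} f^2(u'^2+p^2u^2-2pxu^2)\,dt
=\int_0^{+\infty} K(u'^2+p^2u^2)+\Sigma\,(u'-pu)^2\,dt .
\]
By density, $q_\nu(\phi)\geq p^2\int K\phi^2f^{-2}\,dt$ on $\mathcal B^1$. Hence
$\lambda_1(\nu)>\lambda$ for $p\neq0$. Furthermore
\[
e_0(\nu)-e_0(\zeta)=q_\nu(f_\nu)+\frac\lambda2\|f_\nu^2-f^2\|_2^2 .
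\]
This is positive for $p\neq0$, and Fatou's lemma gives $e_0''(\zeta)\geq2\int K\,dt>0$.
\end{proof}

Being unique and non-degenerate, $\zeta$ is smooth in $\lambda$, and it continues
as a non-degenerate critical point to $\lambda$ slightly larger than $1$.
Equations~\eqref{eq:f}, \eqref{eq:beta} and~\eqref{eq:g} remain valid. Since $f$
is convex, hence decreasing, for $x^2>\lambda$, we get from~\eqref{eq:g} that
\begin{equation}\label{eq:gbound}
|f'+xf|\leq C(|1-\lambda|+f^2)f
\end{equation}
uniformly in the range~\eqref{eq:range}. In particular $f\leq Ce^{-t^2/4}$.

\subsection{The sign of the curvature term}

\begin{proof}[Proof of the second item in Theorem~\ref{thm:1D}]
By~\cite[Lemma~2.2]{CR3}, and by continuity for $\lambda=1$,
\[
e_1(\zeta)=\frac13F-\frac{\zeta\lambda}2\|f\|_4^4 .
\]
Integrating the second identity in~\eqref{eq:ids} gives
$\zeta F=\int g^2+Vf^2\,dt\geq\|g\|_2^2+\lambda\|f\|_4^4$. So it suffices to prove
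\begin{equation}\label{eq:goal}
\|g\|_2^2>\Bigl(\zeta-\frac2{3\zeta}\Bigr)F .
\end{equation}
Put $\gamma=\lambda-\zeta^2=\lambda F/2$, and note that $\zeta^2\leq1-\gamma$.

Suppose first that $\gamma\geq1/5$. By~\eqref{eq:ids},
$(r^2-\frac\lambda2K)'=-2rK/f^2<0$. Since $K\to0$ at infinity, it follows that
$r^2>\frac\lambda2K$. Therefore
\[
\|g\|_2^2=-\frac12\int_0^{+\infty} rK'\,dt>\frac12\sqrt{\frac\lambda2}\cdot\frac23F^{3/2}
=\frac{\sqrt\gamma}3F\geq\frac F{3\sqrt5}.
\]
As $\zeta\leq2/\sqrt5$, we have $\zeta-\frac2{3\zeta}\leq\frac1{3\sqrt5}$,
and~\eqref{eq:goal} follows.

Suppose next that $\gamma<1/5$. We claim that $f^2<\frac43F$. On any interval
$[0,t_1]\subset[0,\zeta]$ where $f^2\leq\frac43F$, we have
$(f'/f)'\leq x^2-\lambda+\lambda f^2\leq\frac53\gamma$. On such an interval,
\[
\log(f^2/F)\leq\tfrac53\gamma\zeta^2\leq\tfrac53\gamma(1-\gamma)\leq\tfrac4{15}<\log\tfrac43 .
\]
The claim follows by continuity on $[0,\zeta]$, and $f$ decreases afterwards.
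Consequently $\zeta^2+\max V<1+\frac53\gamma<\frac43$. Integrating
$(g^2)'=2xg^2+VK'$ and using $x\geq-\zeta$, we obtain
\[
2\zeta\|g\|_2^2\geq(\zeta^2-\max V)F>\bigl(2\zeta^2-\tfrac43\bigr)F,
\]
which is~\eqref{eq:goal}.
\end{proof}

\section{Construction of the surface states}\label{sec:states}

\subsection{Preliminaries}
From now on we work in $\Omega_\epsilon=\epsilon^{-1}\Omega$. After replacing
$\psi$ and $\A$ by $\psi(\epsilon\,\cdot)$ and $\epsilon^{-1}\A(\epsilon\,\cdot)$,
the functional becomes
\[
\cG(\psi,\A)=\int_{\Omega_\epsilon}|\nabla_\A\psi|^2-\lambda|\psi|^2
+\frac\lambda2|\psi|^4+\epsilon^{-2}(\curl\A-1)^2,\qquad\nabla_\A=\nabla-i\A .
\]
We say that $\A$ is in the Coulomb gauge if $\Div\A=0$ and $\A$ is tangent to the
boundary. For a complex vector $X$ we put $X_\pm=X_1\pm iX_2$, in any positively
oriented orthonormal frame. Then $|X|^2=|X_+|^2+2\im(\overline{X_1}X_2)$, which
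leads to the Bogomolny identity
\begin{equation}\label{eq:bog}
|\nabla_\A w|^2=|(\nabla_\A w)_+|^2+(\curl\A)|w|^2+\curl\im(\overline w\,\nabla_\A w).
\end{equation}

Let $t$ be the distance to $\partial\Omega_\epsilon$, let $s$ be the
counterclockwise arc length on $\partial\Omega_\epsilon$, and put
$\sigma=\epsilon s$, $\ell=|\partial\Omega|$ and $m=1-\epsilon k(\sigma)t$. Near
the boundary the area element is $m\,ds\,dt$, and we use the frame in which
$\nabla=(m^{-1}\partial_s,\partial_t)$. The symbol $\oint$ denotes integration in
$s$ over one period. We write $\langle t\rangle=1+t$ and $t_\epsilon=|\log\epsilon|$.

\subsection{The formal series}
We look for a solution of the Ginzburg-Landau equations of the form
\begin{equation}\label{eq:ansatz}
\Psi=e^{2\pi in\sigma/\ell}\phi(\sigma,t),\qquad
\A=\bigl(2\pi n\epsilon/\ell-q(\sigma,t)\bigr)\,ds,\qquad\curl\A=1+\epsilon^2h .
\end{equation}
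With $\Pi=m^{-1}(\epsilon\partial_\sigma+iq)$ and $z(\sigma)=-q(\sigma,0)$, the
equations read
\begin{gather}
q=-z+\int_0^tm(1+\epsilon^2h)\,dt',\qquad h=\int_0^t\im(\overline\phi\,\Pi\phi)\,dt',
\label{eq:qh}\\
-m^{-1}\partial_t(m\partial_t\phi)-\Pi^2\phi-\lambda(1-|\phi|^2)\phi=0,\qquad
\partial_t\phi(\sigma,0)=0,\label{eq:phi}\\
m\im(\overline\phi\,\partial_t\phi)=-\epsilon\partial_\sigma h .\label{eq:jt}
\end{gather}
Let $\mathcal S$ be the space of smooth functions of $(\sigma,t)$ each of whose
derivatives is bounded by $C\langle t\rangle^Cf(t)$ for some $C$, uniformly in
$\lambda$. By~\eqref{eq:f} and~\eqref{eq:gbound}, $f\in\mathcal S$.

\begin{lemma}\label{lem:formal}
For $\iota\in\R$, there are formal series $\phi=f+\sum_{j\geq1}\epsilon^j\phi_j$
and $z=\zeta+\sum_{j\geq1}\epsilon^jz_j$ which solve
\eqref{eq:qh}--\eqref{eq:jt} and satisfy $h(\sigma,+\infty)=\epsilon\iota$. The
coefficients $\phi_j\in\mathcal S$ and $z_j\in C^\infty(\partial\Omega;\R)$ are
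polynomial in $\iota$ and smooth in $\lambda$. Moreover $\phi_1$ is real and
\begin{equation}\label{eq:z1}
z_1=\zeta_1k-2\iota/\beta .
\end{equation}
\end{lemma}

\begin{proof}
We first show that if $v$ decays and $L_\pm v\in\mathcal S$, then
$v\in\mathcal S$. By~\eqref{eq:gbound}, $-f'\geq(t-C)f$. So for $p\geq1$ and
large $t$,
\[
L_\pm(t^pf)\geq-2pt^{p-1}f'-p(p-1)t^{p-2}f\geq t^pf .
\]
The maximum principle gives $|v|\leq C\langle t\rangle^pf$ for large $p$. The
equation then bounds $v''$, integration from $+\infty$ bounds $v'$, and the other
derivatives are obtained by differentiating the equation.

Define $q$ and $h$ by~\eqref{eq:qh}. We replace the right-hand side
of~\eqref{eq:phi} by $i\eta\phi$, with an unknown real series
$\eta=\sum_{j\geq1}\epsilon^j\eta_j(\sigma)$, and we impose $\int f\im\phi\,dt=0$.
At order zero, this equation and the condition on $h(\sigma,+\infty)$ hold
by~\eqref{eq:f}. At order $j\geq1$ they take the form
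\[
L_+\re\phi_j-2z_jxf=R_1,\quad 2\langle xf,\re\phi_j\rangle-z_j\|f\|_2^2=R_2,\quad
L_-\im\phi_j-\eta_jf=R_3,
\]
where $R_1,R_3\in\mathcal S$ and $R_2\in C^\infty(\partial\Omega)$ are determined
by the lower orders. After eliminating $\re\phi_j$, the coefficient of $z_j$ is
$-\beta/2\neq0$, by~\eqref{eq:beta}. The third equation is solved by choosing
$\eta_j$ such that $R_3+\eta_jf\perp f$. This constructs the series.

Multiplying the modified equation by $m\overline\phi$ and taking the imaginary
part, we find
\[
-\partial_t\bigl(m\im(\overline\phi\,\partial_t\phi)\bigr)
-\epsilon\partial_\sigma\partial_th=\eta\,m|\phi|^2 .
\]
We integrate over $\R^+$. Since $h(\sigma,+\infty)$ does not depend on $\sigma$,
we get $\eta=0$. Integration over $[0,t]$ then gives~\eqref{eq:jt}.

Finally, consider the functional
\[
\mathcal F^{\mathsf k}_z(\phi)=\int_0^{+\infty}(1-\mathsf kt)\Bigl\{\phi'^2
+\frac{(t-z-\mathsf kt^2/2)^2}{(1-\mathsf kt)^2}\phi^2-\lambda\phi^2
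+\frac\lambda2\phi^4\Bigr\}dt
\]
as a formal series in $\mathsf k$. Its critical value with respect to $\phi$ is
$e_0(z)-\mathsf ke_1(z)+\mathsf k^2e_2(z)+\cdots$, which defines $e_2$. Modulo
$\epsilon^2$, our equations say that $\phi$ is a real critical point of
$\mathcal F_z^{\epsilon k}$ and that $\partial_z\mathcal F_z^{\epsilon k}=-2\epsilon\iota$.
Hence $\beta z_1-ke_1'(\zeta)=-2\iota$, which is~\eqref{eq:z1}.
\end{proof}

Put $J=\epsilon\iota$. The potential in~\eqref{eq:ansatz} extends to
$\Omega_\epsilon$, with $h=J$ in the interior, if its circulation equals the flux:
\begin{equation}\label{eq:flux}
2\pi n+\epsilon^{-1}\int_0^\ell z\,d\sigma=\epsilon^{-2}|\Omega|+J|\Omega|
+\epsilon\int_0^\ell\!\!\int_0^{+\infty}m(h-J)\,dt\,d\sigma .
\end{equation}
Let $\xi=n-\Phi$. By~\eqref{eq:Phi}, \eqref{eq:z1} and $\int k\,d\sigma=2\pi$,
condition~\eqref{eq:flux} reads $\xi=\ell\iota/(\pi\beta)+O(\epsilon)$, where the
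remainder is a series with coefficients polynomial in $\iota$. We invert this
relation:
\[
\iota=\pi\beta\xi/\ell+\sum_{j\geq1}\epsilon^j\iota_j(\xi),
\]
with polynomials $\iota_j$. With this $\iota$, the series~\eqref{eq:series} are
defined by $\sB=1+\epsilon^2J$ and
\begin{multline*}
\sE=J^2|\Omega|+\epsilon^{-1}\int_0^\ell\!\!\int_0^{+\infty}m\Bigl\{|\partial_t\phi|^2
+|\Pi\phi|^2-\lambda|\phi|^2\\+\frac\lambda2|\phi|^4+\epsilon^2(h^2-J^2)\Bigr\}dt\,d\sigma .
\end{multline*}

Let us check~\eqref{eq:coeff}. The value of $b_3$ is clear. Since
$\im\phi=O(\epsilon^2)$ and $\partial_\sigma\phi=O(\epsilon)$, the integral in $t$
equals, modulo $\epsilon^3$, the sum of $\mathcal F_z^{\epsilon k}(\re\phi)$ and of
the terms containing $h$. The leading term of $h$ is $h_0=-\Sigma/2$, and
$h_0'=xf^2$. So the latter terms are
\[
\epsilon^2\int_0^{+\infty}\Bigl(2h_0'\int_0^th_0\,dt'+h_0^2\Bigr)dt
=-\frac{\epsilon^2}4\|\Sigma\|_2^2 .
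\]
The function $\re\phi$ is critical for $\mathcal F_z^{\epsilon k}$ modulo
$\epsilon^2$. Hence, modulo $\epsilon^3$,
\[
\mathcal F_z^{\epsilon k}(\re\phi)=e_0(\zeta)-\epsilon ke_1(\zeta)
+\epsilon^2\Bigl[\frac\beta2(z_1-\zeta_1k)^2+\Bigl(e_2(\zeta)-\frac\beta2\zeta_1^2\Bigr)k^2\Bigr].
\]
As $z_1-\zeta_1k=-2\pi\xi/\ell+O(\epsilon)$, we obtain~\eqref{eq:coeff} with
$d_1=e_2(\zeta)-\beta\zeta_1^2/2$ and $d_2=\|\Sigma\|_2^2/4$.

\subsection{The approximate solutions}
In the rest of this section and in the next one, $n$ is an integer such that
$\xi=n-\Phi$ stays in a fixed bounded set.

\begin{proposition}\label{prop:states}
There is a smooth pair $(\Psi,\A_n)$, with $\A_n$ in the Coulomb gauge, and a
constant $J=O(\epsilon)$ with the following properties. We write
\[
\nabla_n=\nabla_{\A_n},\quad\rho=|\Psi|^2,\quad
\mathbf j=\im(\overline\Psi\,\nabla_n\Psi),\quad\curl\A_n=1+\epsilon^2h .
\]
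\begin{enumerate}
\item The functions $\Psi$ and $h-J$ are supported in $\{t<2t_\epsilon\}$. On
$\partial\Omega_\epsilon$ we have $h=0$ and $(\nabla_n\Psi)_2=0$, and $\Psi$ has
winding number $n$.
\item The quantities $\cG(\Psi,\A_n)$ and $1+\epsilon^2J$ have the
expansions~\eqref{eq:series}.
\item We have $-\nabla_n^2\Psi+\lambda(\rho-1)\Psi=\Oi$ and
$\mathbf j=(\nabla_2h,-\nabla_1h)+\Oi$.
\item We have $|\rho-f^2|\leq C\epsilon$. For $t\leq t_\epsilon$,
\[
\frac\rho{f^2}=1+O(\epsilon^{1/2}),\quad
\frac{\nabla_n\Psi}{\Psi}=\Bigl(ix,\frac{f'}f\Bigr)+O(\epsilon^{1/2}),\quad
|h-J|\leq\epsilon^{-1/2}\rho .
\]
For $t\geq t_\epsilon$, the functions $\Psi$, $\nabla_n\Psi$ and $h-J$ are $\Oi$.
\end{enumerate}
\end{proposition}

\begin{proof}
The coefficients of $\phi$ lie in $\mathcal S$, and those of $h-J$ are
$O(\langle t\rangle^Cf^2)$ together with their derivatives. On
$\{t\leq2t_\epsilon\}$ the powers of $t$ only cost powers of $|\log\epsilon|$. As
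in Borel's lemma, we truncate the series for $\phi$, $z$, $h$ and $J$ at an order
which tends to infinity slowly enough as $\epsilon\to0$.

We then multiply $\phi$ and $h-J$ by $\theta(t/t_\epsilon)$, where $\theta=1$ on
$[0,1]$ and $\theta=0$ on $[3/2,\infty[$. Since $f\leq Ce^{-t^2/4}$, this produces
errors $\Oi$. We define $q$ by the first formula in~\eqref{eq:qh}, after adding to
$z$ the constant, of size $\Oi$, which makes~\eqref{eq:flux} exact.

Let $\A_n$ be the Coulomb potential of the field $1+\epsilon^2h$. Near the
boundary it has the same curl and the same circulation as the potential
in~\eqref{eq:ansatz}. The two are therefore related by a gauge transformation,
which we apply to $\Psi$. All the claims now follow from Lemma~\ref{lem:formal}.
\end{proof}

From now on we take $\sE(\xi)=\cG(\Psi,\A_n)$ and $\sB(\xi)=1+\epsilon^2J$, and we put
\[
\mu=\sB(\xi)-\lambda,\qquad\delta=\max\{-\mu,0\}.
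\]
Note that $\mu=1-\lambda+O(\epsilon^3)$ and that $\delta\leq C\epsilon^2$.

\begin{lemma}\label{lem:upper}
We have $E(\kappa,H)\leq\sE(\xi)$ and
$E(\kappa,H)\leq\sE(\xi)-c\,\epsilon^{-2}\delta^2+\Oi$.
\end{lemma}

\begin{proof}
The first inequality is clear. Choose a disc in $\{t>2t_\epsilon\}$ of radius
$c/\epsilon$, with complex coordinate $Z$ vanishing at its centre. In this disc
the field is the constant $\sB$. In the symmetric gauge, the functions
\[
\exp\bigl(-\sB(|Z|^2-2Z\overline P+|P|^2)/4\bigr),\qquad P\in\mathbb C,
\]
have modulus $e^{-\sB|Z-P|^2/4}$ and are annihilated by $(\nabla_n)_+$. We sum them
over the points $P$ of a square lattice, of large fixed spacing, which lie in the
concentric disc of half the radius. We cut off the sum near the boundary of the
large disc, where it is $\Oi$. The resulting function $v$ satisfies $|v|\leq C$ and
$\|v\|_2^2\geq c\,\epsilon^{-2}$. By~\eqref{eq:bog},
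$\|\nabla_nv\|_2^2=\sB\|v\|_2^2+\Oi$. If $\delta>0$ and $0<\tau\leq1$, it follows that
\[
\cG(\Psi+\tau v,\A_n)\leq\sE(\xi)+(-\delta\tau^2+C\tau^4)\|v\|_2^2+\Oi .
\]
We take $\tau^2=\delta/(2C)$.
\end{proof}

\section{Lower bound on the energy}\label{sec:lower}

\subsection{Starting point}
Let $(\psi,\A)$ be smooth, with $|\psi|\leq2$ and $\A$ in the Coulomb gauge, and
put $a=\A-\A_n$. For $t\leq t_\epsilon$ we define
\[
u=\frac\psi\Psi,\qquad U(s)=\int_0^1u(s,t)\,dt,\qquad y=u-U .
\]
We regard $U$ as a function on $\{t<2t_\epsilon\}$ which is independent of $t$,
and we set
\[
w=\psi-\Psi U,\qquad\alpha=\nabla U-iaU,\qquad X=\nabla_\A w+\Psi\alpha .
\]
The functions $w$ and $X$ are defined on all of $\Omega_\epsilon$. The functions
$U$ and $w$ are bounded uniformly in $\epsilon$, and $w=\Psi y$ for
$t\leq t_\epsilon$. The distance to the surface state is measured by
$\cN=\cN_1+\cN_2+\cN_3+\cN_4$, where
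\begin{align*}
\cN_1&=\oint\!\int_0^1|\partial_su|^2+|\partial_tu|^2\,dt\,ds,&
\cN_2&=\int_{\Omega_\epsilon}|X_+|^2+(|\mu|+\rho)|w|^2,\\
\cN_3&=\int_{\Omega_\epsilon}(|\psi|^2-\rho)^2,&
\cN_4&=\epsilon^{-2}\int_{\Omega_\epsilon}(\curl a)^2 .
\end{align*}
We also need
\[
\Gamma=\oint\im(\overline UU')\,ds,\qquad I=\int_{\{t>2t_\epsilon\}}|\psi|^2,\qquad
\omega=\im\bigl(\overline y\,(\partial_sy+2U')\bigr).
\]
The aim of this section is the following estimate.

\begin{proposition}\label{prop:lower}
For small $\epsilon$,
\[
\cG(\psi,\A)-\sE(\xi)\geq c\,\cN+2J\Gamma-2\delta I-C\epsilon^{-3/2}\delta^2-\Oi .
\]
\end{proposition}

We begin with some elementary bounds.

\begin{lemma}\label{lem:elem}
Let $T\geq2$ be fixed, and let $\vartheta=\vartheta(s)$ be real. For small $\epsilon$,
\begin{gather}
\oint|U'|^2+\oint_{t=0}|y|^2+\int_{\{t<1\}}\bigl(|y|^2+|\nabla y|^2\bigr)\leq C\cN_1,\qquad
\oint(1-|U|^2)^2\leq C\cN,\label{eq:U}\\
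\|a\|_{W^{1,2}(\Omega_\epsilon)}^2\leq C\cN_4,\qquad
\sup_{t\leq2t_\epsilon}\oint|a|^2\leq C\epsilon\cN_4,\label{eq:a}\\
\int_{\{t<T+1\}}|y|^2+|\nabla y|^2\leq C_T\cN,\label{eq:garding}\\
\Bigl|\oint_{t=0}\vartheta\,\omega\Bigr|\leq C\|\vartheta\|_{C^1}\cN_1 .\label{eq:omega}
\end{gather}
\end{lemma}

\begin{proof}
The first bound in~\eqref{eq:U} follows from $\int_0^1y\,dt=0$ and the Poincar\'e
inequality in $t$. The second one follows from
$|1-|U|^2|\leq C||\psi|^2-\rho|+C|y|$ for $t<1$.

In the simply connected domain $\Omega$, the $W^{1,2}$-norm of a field in the
Coulomb gauge, and hence its traces, are controlled by the $L^2$-norm of its curl.
After scaling, this gives~\eqref{eq:a}.

For $t<T+2$ we have $\rho\geq c_T$, so the $L^2$-norms of $w$ and $y$ over this set
are controlled by $\cN_2$. Since
\begin{equation}\label{eq:X}
X=\nabla_nw+\Psi\nabla U-ia\psi,
\end{equation}
we have $|(\nabla_nw)_+|\leq|X_+|+C(|U'|+|a|)$. We integrate~\eqref{eq:bog} with
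the potential $\A_n$ and the function $\theta(t)w$, where $\theta$ is supported in
$\left]0,T+2\right[$ and equals $1$ on $[1,T+1]$. Together with~\eqref{eq:U}
and~\eqref{eq:a}, this yields~\eqref{eq:garding}.

Finally, an integration by parts in $s$ gives
\begin{equation}\label{eq:domega}
\frac d{dt}\oint\vartheta\,\omega=\oint2\vartheta\im(\partial_t\overline u\,\partial_su)
-\vartheta'\im(\overline y\,\partial_ty).
\end{equation}
Thus both $\oint\vartheta\omega$ and its derivative are bounded in $L^1(0,1)$ by
$C\|\vartheta\|_{C^1}\cN_1$. This proves~\eqref{eq:omega}.
\end{proof}

\subsection{An energy identity}
Put $G=(\nabla_n\Psi)_+$ and
\begin{align*}
\mathfrak e&=|X_+|^2+(\curl\A_n-\lambda+\lambda\rho)|w|^2-2\re(\overline w\,G\alpha_-),\\
\mathfrak b&=\oint_{t=0}\im\bigl(\overline w\,(\nabla_\A w+2\Psi\alpha)_1\bigr),
\qquad\qquad\mathcal Q=\int_{\Omega_\epsilon}\mathfrak e+\mathfrak b .
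\end{align*}

\begin{lemma}\label{lem:identity}
We have
\[
\cG(\psi,\A)-\sE(\xi)=\mathcal Q+\frac\lambda2\cN_3+\cN_4+2J\Gamma+O(\epsilon^{1/2}\cN)+\Oi .
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:states}, for every smooth $v$ with $|v|\leq C$,
\begin{equation}\label{eq:weak}
\re\int\overline{\nabla_n\Psi}\cdot\nabla_nv+\lambda(\rho-1)\overline\Psi v=\Oi .
\end{equation}
Moreover $\int h\curl a=\int\mathbf j\cdot a+\Oi\|a\|_2$. Using~\eqref{eq:weak}
with $v=\Psi$, and completing the square in the quartic term, we get
\begin{multline}\label{eq:step1}
\cG(\psi,\A)-\sE(\xi)=\int\bigl(|\nabla_\A\psi|^2+\lambda(\rho-1)|\psi|^2
+2\,\mathbf j\cdot a\bigr)\\+\frac\lambda2\cN_3+\cN_4+\Oi(1+\cN).
\end{multline}
Now take $v=|U|^2\Psi+2\overline Uw$ on the support of $\Psi$, cut off outside it.
Then $|\psi|^2=\re(\overline\Psi v)+|w|^2$, and on that support
\[
\nabla_\A\psi=U\nabla_n\Psi+X,\qquad
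\nabla_nv=|U|^2\nabla_n\Psi+\Psi\nabla|U|^2+2\overline U\nabla_\A w+2w\overline\alpha .
\]
Since $\Psi\overline{\nabla_n\Psi}=\frac12\nabla\rho-i\mathbf j$, it follows that
\[
|\nabla_\A\psi|^2-\re(\overline{\nabla_n\Psi}\cdot\nabla_nv)
=|X|^2-2\re(\overline w\,\nabla_n\Psi\cdot\alpha)+2\,\mathbf j\cdot\im(\overline U\alpha).
\]
Next we expand $|X|^2=|X_+|^2+2\im(\overline{X_1}X_2)$. We use~\eqref{eq:bog} for
$w$. For the cross terms we use
\[
(\nabla_\A)_1(\Psi\alpha_2)-(\nabla_\A)_2(\Psi\alpha_1)
=(\nabla_n\Psi)_1\alpha_2-(\nabla_n\Psi)_2\alpha_1-i(\curl a)\Psi U ,
\]
which holds in Cartesian coordinates. The result is the frame-independent identity
\begin{multline*}
|X|^2-2\re(\overline w\,\nabla_n\Psi\cdot\alpha)+\lambda(\rho-1)|w|^2
=\mathfrak e+\curl\im\bigl(\overline w\,(\nabla_\A w+2\Psi\alpha)\bigr)\\
+(\curl a)(|\psi|^2-\rho|U|^2)+2\rho\im(\overline{\alpha_1}\alpha_2).
\end{multline*}
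By~\eqref{eq:weak} and Stokes' formula, the integral in~\eqref{eq:step1}
therefore equals, up to $\Oi$,
\begin{multline*}
\mathcal Q+2\int\mathbf j\cdot\im(\overline U\nabla U)\\
+\int\Bigl(2(1-|U|^2)\,\mathbf j\cdot a+(\curl a)(|\psi|^2-\rho|U|^2)
+2\rho\im(\overline{\alpha_1}\alpha_2)\Bigr).
\end{multline*}
In the boundary frame, $\int_0^{2t_\epsilon}\mathbf j_1\,dt=J+\Oi$. So the second
term is $2J\Gamma+\Oi(1+\cN)$. In the same frame $\alpha_2=-ia_2U$, and $\rho$ and
$\mathbf j$ are $O(\langle t\rangle^{-2})$. Hence the last integral is
$O(\epsilon^{1/2}\cN)$, by~\eqref{eq:U} and~\eqref{eq:a}.
\end{proof}

\subsection{Lower bound on $\mathcal Q$}
Define
\[
W=\max\{2\delta-\rho/8,0\}\,|w|^2,\qquad\Lambda=\int_{\Omega_\epsilon}W .
\]
The next lemma is where the exact value of the bulk field enters.

\begin{lemma}\label{lem:point}
With the convention that $\alpha=0$ for $t\geq2t_\epsilon$, we have
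\[
\mathfrak e\geq\frac18\bigl(|X_+|^2+(|\mu|+\rho)|w|^2\bigr)-W
-C\langle t\rangle^{-4}|\alpha|^2-\Oi .
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:states}, $\curl\A_n\geq\sB-\epsilon\rho-\Oi$. For
$t\leq t_\epsilon$, the same proposition and~\eqref{eq:gbound} give
$|G|\leq C(|\mu|+f^2+\epsilon^{1/2})f$, while $\epsilon^{1/2}\leq C\langle t\rangle^{-2}$
and $f\leq C\sqrt\rho$. So everywhere
\[
|G|\leq C(|\mu|+\sqrt\rho)\langle t\rangle^{-2}+\Oi .
\]
Consequently
\[
2|wG\alpha_-|\leq\frac14(|\mu|+\rho)|w|^2+C\langle t\rangle^{-4}|\alpha|^2+\Oi .
\]
Since $\lambda-\epsilon>1/2$, the remaining coefficient of $|w|^2$ is at least
$\mu-\frac14|\mu|+\frac14\rho$. For either sign of $\mu$, this is at least
$\frac18(|\mu|+\rho)-\max\{2\delta-\rho/8,0\}$.
\end{proof}

\begin{lemma}\label{lem:Q}
There are constants $c_1,C_1,C_2>0$ such that, for every large fixed $T$ and for
small $\epsilon$,
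\begin{align}
\mathcal Q&\geq\tfrac18\cN_2-C_1\cN_1-\Lambda-C_T\epsilon^{1/2}\cN-\Oi,\label{eq:Q1}\\
\mathcal Q&\geq c_1\cN_1-C_2T^{-1}\cN_2-\Lambda-C_T\epsilon^{1/2}\cN-\Oi .\label{eq:Q2}
\end{align}
\end{lemma}

\begin{proof}
In this proof, $\zeta$, $f$ and the functions of Lemma~\ref{lem:K} are taken at
the parameter $\min\{\lambda,1\}$. For bounded $t$ this changes them by
$O(\epsilon^2)$. Inserting $w=\Psi y$, we find
\[
\mathfrak b=\oint_{t=0}\rho\,\omega+\mathbf j_1|y|^2-\rho a_1\bigl(|y|^2+2\re(\overline yU)\bigr).
\]
On the boundary, $\rho-F$, $\partial_s\rho$ and $\mathbf j_1+\zeta F$ are
$O(\epsilon^{1/2})$. So Lemma~\ref{lem:elem} gives
\begin{equation}\label{eq:b0}
\mathfrak b=\mathfrak b_0+O(\epsilon^{1/2}\cN),\qquad
\mathfrak b_0=F\oint_{t=0}(\omega-\zeta|y|^2),\qquad|\mathfrak b_0|\leq C\cN_1 .
\end{equation}
Integrating the inequality of Lemma~\ref{lem:point}, and using~\eqref{eq:U},
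\eqref{eq:a} and~\eqref{eq:b0}, we obtain~\eqref{eq:Q1}.

To prove~\eqref{eq:Q2}, let $\chi(t)$ be equal to $1$ on $[0,T]$, to $T+1-t$ on
$[T,T+1]$, and to $0$ beyond. By Lemma~\ref{lem:point},
\begin{equation}\label{eq:tail}
\int(1-\chi)\mathfrak e\geq-\Lambda-CT^{-3}\cN_1-C\epsilon\cN_4-\Oi .
\end{equation}
For $t<T+1$, formula~\eqref{eq:X} reads $X=\Psi\nabla u+y\nabla_n\Psi-ia\psi$,
and $G/\Psi=ig/f+O(\epsilon^{1/2})$. Put $Y=\partial_su+i\partial_tu$ and
\[
\mathfrak e_0=|fY+igy|^2+Vf^2|y|^2+2fg\im(\overline yU').
\]
Then $|m\mathfrak e-\mathfrak e_0|\leq C_T\epsilon^{1/2}(|U'|^2+|y|^2+|\nabla y|^2)+C_T\epsilon^{-1/2}|a|^2$.
By Lemma~\ref{lem:elem},
\begin{equation}\label{eq:flat}
\int\chi\,\mathfrak e\geq\iint\chi\,\mathfrak e_0\,ds\,dt-C_T\epsilon^{1/2}\cN .
\end{equation}

Expanding the square and using~\eqref{eq:ids}, we get
\[
\mathfrak e_0=f^2|Y|^2+\partial_t(fg|y|^2)+K'\omega .
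\]
With the notation $|du|^2=|\partial_su|^2+|\partial_tu|^2$,
formula~\eqref{eq:domega} for $\vartheta=1$ says that
$\frac d{dt}\oint\omega=\oint(|Y|^2-|du|^2)$. Let
$K_\chi(t)=\int_t^{+\infty}\chi|K'|\,dt'$. We integrate by parts in $t$. Since
$f(0)g(0)=-\zeta F$, the boundary terms containing $|y|^2$ cancel, and
\begin{multline}\label{eq:hardy}
\iint\chi\,\mathfrak e_0\,ds\,dt+\mathfrak b_0
=\iint(\chi f^2-K_\chi)|Y|^2+K_\chi|du|^2\,ds\,dt\\
-\oint\!\int_T^{T+1}rf^2|y|^2\,dt\,ds+(F-K_\chi(0))\oint_{t=0}\omega .
\end{multline}
By Lemma~\ref{lem:K}, we have
\[
0\leq K_\chi\leq\chi K\leq\chi f^2,\qquad 0\leq F-K_\chi(0)\leq K(T),
\]
and $K_\chi\geq K(1)-K(T)$ on $[0,1]$. On $[T,T+1]$ we have $r\leq V/(T-1)$, and
also $V\leq|\mu|+3\rho$ and $f^2\leq2\rho$ if $\epsilon$ is small.
Using~\eqref{eq:omega}, we see that the right-hand side of~\eqref{eq:hardy} is at
least
\[
\bigl(K(1)-CK(T)\bigr)\cN_1-C_2T^{-1}\cN_2,
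\]
with $C$ and $C_2$ independent of $T$. Uniformly in $\lambda$, $K(1)$ is bounded
away from $0$, and $K(T)\to0$ as $T\to\infty$. Together with \eqref{eq:b0},
\eqref{eq:tail} and~\eqref{eq:flat}, this proves~\eqref{eq:Q2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\eta=\min\{1/2,c_1/(4C_1)\}$, and fix a large $T\geq16C_2/\eta$. We add $\eta$
times~\eqref{eq:Q1} to $1-\eta$ times~\eqref{eq:Q2}, and insert the result in
Lemma~\ref{lem:identity}. For small $\epsilon$ this gives
\[
\cG(\psi,\A)-\sE(\xi)\geq c\,\cN+2J\Gamma-\Lambda-\Oi .
\]
The set $\{t>2t_\epsilon\}$ contributes $2\delta I$ to $\Lambda$. Its complement
has area at most $C\epsilon^{-1}t_\epsilon$. At the points of the complement where
$W\neq0$ we have $\rho\leq16\delta$, and so $|w|^2\leq2||\psi|^2-\rho|+C\delta$.
By the Cauchy-Schwarz inequality,
\[
\Lambda\leq2\delta I+\frac c2\cN_3+C\epsilon^{-1}t_\epsilon\delta^2 .
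\]
This finishes the proof.
\end{proof}

\subsection{The winding number}

\begin{lemma}\label{lem:degree}
If $|u|\geq1/2$ for $t\leq1$, and if $n'$ is the winding number of $\psi$, then
$|\Gamma-2\pi(n'-n)|\leq C\cN$.
\end{lemma}

\begin{proof}
The function $u$ has winding number $n'-n$ on each curve $\{t=t_0\}$ with
$t_0\leq1$. Using this, and $\int_0^1y\,dt=0$, we get
\begin{align*}
2\pi(n'-n)&=\oint\!\int_0^1|u|^{-2}\im(\overline u\,\partial_su)\,dt\,ds\\
&=\Gamma+\oint\!\int_0^1\im(\overline y\,\partial_sy)
+(|u|^{-2}-1)\im(\overline u\,\partial_su)\,dt\,ds .
\end{align*}
The last integral is $O(\cN_1+\cN_3)$.
\end{proof}

\section{The analysis of minimizers}\label{sec:min}

\subsection{Energy and density}
We recall that minimizers exist, and that they can be put in the Coulomb gauge,
where they are smooth. For $H\geq\kappa/2$ and large $\kappa$ they satisfy, in the
rescaled variables,
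\[
|\psi|\leq1,\qquad|\nabla_\A\psi|\leq C ;
\]
see~\cite{FHbook}, or~\cite[Lemmas~2.1 and~2.2]{FK}. Hence $|\psi|^2-\rho$ is
Lipschitz continuous uniformly in $\epsilon$, and so
\begin{equation}\label{eq:sup}
\||\psi|^2-\rho\|_\infty\leq C\cN_3^{1/4}.
\end{equation}
By the Cauchy-Schwarz inequality and~\eqref{eq:U}, we also have
\begin{equation}\label{eq:IG}
I\leq C\epsilon^{-1}\cN^{1/2},\qquad|\Gamma|\leq C\epsilon^{-1/2}\cN^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Proposition~\ref{prop:lower} twice. First we take the surface state
associated with an integer $n_0$ nearest to $\Phi$. Since
$E(\kappa,H)\leq\sE(n_0-\Phi)$, $|J|\leq C\epsilon$ and $\delta\leq C\epsilon^2$,
the proposition and~\eqref{eq:IG} give
\[
c\,\cN\leq C\epsilon^{1/2}\cN^{1/2}+C\epsilon^{5/2}.
\]
Thus $\cN\leq C\epsilon$ and $|\Gamma|\leq C$. By~\eqref{eq:sup},
$|\psi|^2=f^2+O(\epsilon^{1/4})$. In particular $\psi$ has a winding number $n$,
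and Lemma~\ref{lem:degree} shows that $|n-n_0|\leq C$.

So $\xi=n-\Phi$ is bounded, and we may now take the surface state associated with
$n$. We still have $|u|\geq1/2$ for $t\leq1$, and this time Lemma~\ref{lem:degree}
gives $|J\Gamma|\leq C\epsilon\cN$. Therefore
\begin{equation}\label{eq:final}
E(\kappa,H)-\sE(\xi)\geq c\,\cN-2\delta I-C\epsilon^{-3/2}\delta^2-\Oi .
\end{equation}
By~\eqref{eq:IG}, the right-hand side is at least $-C\epsilon^{-2}\delta^2-\Oi$.
Together with Lemma~\ref{lem:upper}, this proves (2).

From~\eqref{eq:final} and Lemma~\ref{lem:upper} we also get, for small $\epsilon$,
\[
c\,\cN+c\,\epsilon^{-2}\delta^2\leq2\delta I+\Oi .
\]
This implies $\epsilon^2I\geq c\delta-\Oi$. In view of~\eqref{eq:IG}, it also implies
\begin{equation}\label{eq:Nbound}
\cN\leq C\epsilon^{-2}\delta^2+\Oi,\qquad\epsilon^2I\leq C\delta+\Oi .
\end{equation}
Since $\epsilon^2I$ is the integral in (3), that item is proved.

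By (2), $\sE(\xi)\leq\sE(n_0-\Phi)+C\epsilon^2$. By~\eqref{eq:coeff}, this means that
\begin{equation}\label{eq:xi}
\xi^2\leq\dist(\Phi,\mathbb Z)^2+C\epsilon,
\end{equation}
which proves (1). Finally, if $H\geq\kappa$, then $\delta\leq C\epsilon^3$, and
$\cN\leq C\epsilon^4$ by~\eqref{eq:Nbound}. So (4) follows from~\eqref{eq:sup} and
Proposition~\ref{prop:states}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:energy}]
The first formula follows from item (2) of Theorem~\ref{thm:main}, from
$\delta\leq C\epsilon^2$ and from~\eqref{eq:xi}. If $H\geq\kappa+C_0\kappa^{-2}$
with $C_0$ large, then $\delta=0$. The second formula then follows from items (1)
and (2) and from the first inequality in Lemma~\ref{lem:upper}.
\end{proof}

\subsection{Uniqueness and symmetry}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
We have $\delta=0$ and $\mu\geq\epsilon^p$. Let $(\psi,\A)$ be any pair as in
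Section~\ref{sec:lower}, with $|u|\geq1/2$ for $t\leq1$ and with winding number
$n$. Then $\|w\|_2^2\leq\epsilon^{-p}\cN_2$. By~\eqref{eq:U} there is a constant
$\varsigma$ with $|\varsigma|=1$ and
$\|U-\varsigma\|_\infty^2\leq C\epsilon^{-1}\cN$. Thus
Proposition~\ref{prop:lower}, Lemma~\ref{lem:degree} and~\eqref{eq:a} yield
\begin{equation}\label{eq:coercive}
\cG(\psi,\A)-\sE(\xi)\geq c\,\epsilon^{p+2}\Bigl(\min_{|\varsigma|=1}\|\psi-\varsigma\Psi\|_2^2
+\|\A-\A_n\|_{W^{1,2}}^2\Bigr)-\Oi .
\end{equation}

Let $(\psi,\A)$ and $(\psi',\A')$ be two minimizers in the Coulomb gauge with
winding number $n$. After multiplication by constants of modulus one, we may
assume that $\int\overline\Psi\psi$ and $\int\overline\Psi\psi'$ are real and
non-negative. The minimum in~\eqref{eq:coercive} is then attained at
$\varsigma=1$, so both minimizers are within $\Oi$ of $(\Psi,\A_n)$ in
$L^2\times W^{1,2}$. The gradients of $\psi$, $\psi'$ and $\Psi$ are bounded by a
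power of $\epsilon^{-1}$. Hence $\psi-\Psi$ and $\psi'-\Psi$ are also $\Oi$ in
$L^\infty$.

Put $\varphi=\psi'-\psi$, $\mathbf a=\A'-\A$ and
$d=\|\varphi\|_2+\|\mathbf a\|_{W^{1,2}}=\Oi$. Suppose that $d>0$. Subtracting the
Ginzburg-Landau equations of the two minimizers, we get a linear elliptic system
for $(\varphi,\mathbf a)$, with coefficients bounded by a power of
$\epsilon^{-1}$. The standard $W^{2,2}$-estimates give a constant $M$ such that
\[
\|\varphi\|_\infty+\|\mathbf a\|_\infty\leq\epsilon^{-M}d .
\]
The function $\tau\mapsto\cG(\psi+\tau\varphi,\A+\tau\mathbf a)-E(\kappa,H)$ is a
non-negative polynomial of degree at most four, which vanishes at $0$ and $1$. It
is therefore equal to
\[
\tau^2(\tau-1)^2\int_{\Omega_\epsilon}|\mathbf a|^2|\varphi|^2+\frac\lambda2|\varphi|^4 .
\]
Fix $N>M+p/2+1$, and take $\tau=\epsilon^N/d\geq1$. At this point the polynomial is
at most $C\epsilon^{4N-2M}$. On the other hand,
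$\|\tau\varphi\|_\infty\leq\epsilon^{N-M}$, so~\eqref{eq:coercive} applies to
$(\psi+\tau\varphi,\A+\tau\mathbf a)$. The minimum is again attained at
$\varsigma=1$. Since $E(\kappa,H)\leq\sE(\xi)$, the polynomial is at least
$c\,\epsilon^{2N+p+2}$. This is a contradiction for small $\epsilon$. Hence $d=0$.

Let now $\Omega$ be a disc. Rotating a minimizer in the Coulomb gauge gives another
one with the same winding number. By what we have just proved,
$\psi(r,\theta+\theta_0)=\varsigma(\theta_0)\psi(r,\theta)$ for all $\theta_0$,
where $\varsigma$ is a continuous character of the circle. Comparing winding
numbers, we find $\varsigma(\theta_0)=e^{in\theta_0}$.
\end{proof}

\end{document}
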